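\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand\bt{{\bar t}}
\newcommand\R{{\mathbb R}}
\newcommand\vp{\varphi}
\newcommand\En{{\mathcal E}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}

\title{A Short Proof of the Renewal Structure of the Brownian Taut String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
E.~Schertzer \cite{S18} proved that the taut string in a tube of width $h$
around a continuous path splits at the $h$-extrema of that path. He deduced a
Law of Large Numbers (L.L.N.) and a Central Limit Theorem (C.L.T.) for the
energy of the Brownian taut string.

We give a short proof of these results by comparing the string with straight
lines. Horizontal lines give the decomposition. Slanted lines give a uniform
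bound on the slope, which reduces all the moment and boundary estimates to one
union bound.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Fix $h>0$ and a continuous function $w:[0,\infty)\to\R$. For $T>0$, call an
absolutely continuous function $\vp$ on $[0,T]$ \emph{admissible} if
$$
\vp(0)=w(0),\qquad \vp(T)=w(T),\qquad |\vp-w|\le h/2\ \text{ on }[0,T].
$$
The \emph{taut string} $\eta_T$ is the admissible function with the smallest
quadratic energy $\int_0^T\vp'(u)^2\,du$. It exists and is unique. Indeed, the
linear interpolation of $w$ on a fine grid is admissible, so the square
integrable derivatives of admissible functions form a non-empty closed convex
subset of $L^2([0,T])$, and such a set has exactly one element of least norm.
In \cite{S18}, the taut string is defined as the common minimizer of all
strictly convex energies, so it is the same function. We shall only use
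quadratic minimality.

When $w$ is a Brownian motion, M.~Lifshits and E.~Setterqvist \cite{LS15} proved
that the quadratic energy of $\eta_T$ per unit of time converges to a constant.
E.~Schertzer \cite{S18} found a renewal structure behind this fact. He used it
to obtain a L.L.N.\ and a C.L.T.\ for $\int_0^T c(\eta_T'(u))\,du$, for every $c$
of polynomial growth. More recently, M.~Lifshits and A.~Podchishchailov
\cite{LP24} computed the limiting distribution of the slope, and found the
constant $\pi^2/(6h^2)$ for $c(x)=x^2$. Their argument invokes the L.L.N.\ of
\cite{S18}. The purpose of this note is to simplify the proof of the two main
theorems of \cite{S18}, for which we know of no other proof.

To state them, we recall the $h$-extrema of Neveu and Pitman \cite{NP89}. Put
$t_0=\bt_0=0$ and, for $i\ge1$,
$$
t_i=\begin{cases}
\inf\{t\ge t_{i-1}\ :\ w(t)-\min_{[t_{i-1},t]}w=h\} & \text{if $i$ is odd,}\\[2pt]
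\inf\{t\ge t_{i-1}\ :\ \max_{[t_{i-1},t]}w-w(t)=h\} & \text{if $i$ is even.}
\end{cases}
$$
Let $\bt_i$ be the last point of $[t_{i-1},t_i]$ at which $w$ attains its
minimum ($i$ odd) or its maximum ($i$ even) over that interval. If $t_i=\infty$,
then $\bt_i$ and all later times are taken to be infinite. We have
$t_{i-1}\le\bt_i\le t_i$, and $t_i\to\infty$ by continuity of $w$. Thus
$$
N(T)=\max\{i\ :\ \bt_i\le T\}
$$
is finite. Let $\psi_i$ be the function of least quadratic energy among the
absolutely continuous functions $\vp$ on $I_i=[\bt_i,\bt_{i+1}]$ such that
\begin{equation}\label{block}
|\vp-w|\le \frac h2\ \text{ on } I_i,\qquad
\vp(\bt_j)=w(\bt_j)-(-1)^j\,\frac h2\ \text{ for } j=i,\,i+1 .
\end{equation}
For the indices that we need, the existence and uniqueness of $\psi_i$ will be
proved together with the first theorem.

\begin{theorem}[{\cite[Theorem 1.1]{S18}}]\label{structure}
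Let $w$ be any continuous function and suppose that $N(T)\ge4$. Then
$\eta_T=\psi_i$ on $I_i$ whenever $2\le i\le N(T)-2$.
\end{theorem}

Now let $w$ be a standard Brownian motion. Neveu and Pitman \cite{NP89} proved
that the paths
\begin{equation}\label{NP}
W_i=\Big((-1)^i\big(w(\bt_i+u)-w(\bt_i)\big)\ ;\ 0\le u\le\bt_{i+1}-\bt_i\Big),
\quad i\ge1,\quad\text{are i.i.d.}
\end{equation}
This property of Brownian motion is also quoted in \cite{S18}. It is the only
result beyond textbook material that we use without proof.

\begin{theorem}[{\cite[Theorem 1.2]{S18}}]\label{limits}
Let $w$ be a standard Brownian motion. Let $c:\R\to\R$ be Borel and locally
bounded, with $c(x)/|x|^\alpha\to0$ as $|x|\to\infty$ for some $\alpha\ge0$. Set
$$
\tau=\bt_4-\bt_2,\qquad
\En=\int_{I_2}c(\psi_2'(u))\,du+\int_{I_3}c(\psi_3'(u))\,du .
$$
\begin{enumerate}
\item All moments of $\tau$ and $\En$ are finite.
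\item With $\mu=E(\En)/E(\tau)$, we have
$\frac1T\int_0^Tc(\eta_T'(u))\,du\to\mu$ a.s.\ as $T\to\infty$.
\item As $T\to\infty$, the variable
$\frac1{\sqrt T}\big(\int_0^Tc(\eta_T'(u))\,du-\mu T\big)$ converges in
distribution to a centered normal variable with variance
$$
\hat\sigma^2=\frac{(E(\En))^2}{(E(\tau))^3}\Var(\tau)+\frac{\Var(\En)}{E(\tau)}
-2\Cov(\tau,\En)\frac{E(\En)}{(E(\tau))^2}.
$$
\end{enumerate}
\end{theorem}

Dividing by $\hat\sigma$ gives the third item as it is written in \cite{S18}.
The form above also covers the case $\hat\sigma=0$, which occurs for constant
$c$.

In \cite{S18}, Theorem \ref{structure} is derived from a family of
free-boundary problems and from the fact that the minimizer is the same for all
strictly convex energies. The moments are then estimated through an embedded
random walk, and the boundary terms are shown to be tight by a limit theorem
for renewal processes. A separate appeal to \cite{LS15} turns the weak L.L.N.\
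into a strong one.

None of these steps is needed here. One comparison lemma shows both that
$\eta_T$ is pinned at the $h$-extrema and that its maximal slope is at most that
of any admissible function. For Brownian motion on $[0,T]$, the slope and the
gaps between the $t_i$'s are then $O(\log T)$. As a by-product, the boundary
terms are almost surely $O((\log T)^{1+\alpha})$.

Several ingredients are borrowed. The decomposition and the grouping of the
intervals $I_i$ in pairs are due to Schertzer, who also flattens a function
along a horizontal line in \cite[Lemma 2.1]{S18}. Our comparison lemma is the
usual truncation argument for obstacle problems, see \cite{KS80}. Affine
barriers are a classical way to bound gradients, and the conclusion of Lemma
\ref{slope} also follows from the known minimality of $\eta_T$ for the energies
$\int|\vp'|^p$. Interpolation on a regular grid, with a union bound, is used in
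\cite[Section 2.2]{LS15} to control the quadratic energy. The final step of the
C.L.T.\ is the standard argument of Anscombe \cite{A52} and R\'enyi \cite{R57}.

\bigskip

{\bf Outline of the paper.} Section \ref{s:structure} is deterministic, and
contains the proof of Theorem \ref{structure} and the slope bound. Section
\ref{s:limits} derives Theorem \ref{limits} from an estimate on Brownian
increments, which is checked in Section \ref{s:tail}. The Appendix contains a
remark on measurability and a short proof, not used elsewhere, that $\eta_T$
minimizes every convex energy.

\section{Proof of Theorem \ref{structure}}\label{s:structure}

Throughout this section, $w$ is an arbitrary continuous function and
$\eta=\eta_T$.

\begin{lemma}\label{comparison}
Let $[s,t]\subset[0,T]$ and let $\ell$ be an affine function.
\begin{enumerate}
\item[(a)] If $\ell\ge w-h/2$ on $[s,t]$, and $\ell\ge\eta$ at $s$ and at $t$,
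then $\ell\ge\eta$ on $[s,t]$.
\item[(b)] If $\ell\le w+h/2$ on $[s,t]$, and $\ell\le\eta$ at $s$ and at $t$,
then $\ell\le\eta$ on $[s,t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $g=(\eta-\ell)^+$ on $[s,t]$ and $g=0$ elsewhere. Since
$g(s)=g(t)=0$, this function is absolutely continuous and $\int_0^Tg'=0$. The
function $\eta-g$ equals $\min(\eta,\ell)$ on $[s,t]$, so it is admissible.
Almost everywhere, $g'$ is either $0$ or $\eta'-\ell'$, and hence
$\eta'g'=(g')^2+\ell'g'$. As $\ell'$ is constant,
$$
\int_0^T(\eta'-g')^2=\int_0^T(\eta')^2-\int_0^T(g')^2 .
$$
The minimality of $\eta$ forces $g=0$. Part (b) is part (a) for $-w$, whose taut
string is $-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
We first show that
\begin{equation}\label{pinned}
\eta(\bt_i)=w(\bt_i)-(-1)^i\,\frac h2\qquad\text{for }2\le i\le N(T)-1 .
\end{equation}
Let $J=[\bt_{i-1},t_i]$. This interval contains $\bt_i$, and it lies in $[0,T]$
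because $t_i\le\bt_{i+1}\le T$. Suppose that $i$ is even, and put
$M=w(\bt_i)=\max_{[t_{i-1},t_i]}w$. The definitions of $t_{i-1}$ and $t_i$ give
$$
w\le w(\bt_{i-1})+h=w(t_{i-1})\le M\ \text{ on }[\bt_{i-1},t_{i-1}],
\qquad w(t_i)=M-h .
$$
So $w\le M$ on $J$, and $w\le M-h$ at both ends of $J$. The constant
$\ell=M-h/2$ is therefore at least $w-h/2$ on $J$, and at least
$w+h/2\ge\eta$ at both ends. Lemma \ref{comparison}(a) gives
$\eta(\bt_i)\le M-h/2$, and the opposite inequality holds because $\eta$ is
admissible. For odd $i$, exchange maxima and minima and use Lemma
\ref{comparison}(b).

Now let $2\le i\le N(T)-2$. By \eqref{pinned}, the restriction of $\eta$ to
$I_i$ satisfies \eqref{block}. If we substitute for it any other function
satisfying \eqref{block}, we get an admissible function different from $\eta$,
whose energy is therefore strictly larger. Thus this restriction is the unique
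minimizer $\psi_i$.
\end{proof}

The same lemma, applied to slanted lines, bounds the slope of the string.

\begin{lemma}\label{slope}
If some admissible function $f$ is $K$-Lipschitz, then $|\eta'|\le K$ a.e.\ on
$[0,T]$.
\end{lemma}

\begin{proof}
Let $\eta$ be differentiable at $r\in(0,T)$, and let $\ell(u)=\eta(r)+K(u-r)$.

If $\eta(r)\ge f(r)$, then $\ell\ge f\ge w-h/2$ on $[r,T]$, and
$\ell(T)\ge f(T)=\eta(T)$. Lemma \ref{comparison}(a) gives $\eta\le\ell$ on
$[r,T]$.

If $\eta(r)\le f(r)$, then $\ell\le f\le w+h/2$ on $[0,r]$, and
$\ell(0)\le f(0)=\eta(0)$. Lemma \ref{comparison}(b) gives $\eta\ge\ell$ on
$[0,r]$.

Since $\eta(r)=\ell(r)$, we get $\eta'(r)\le K$ in both cases. Replacing $w$ and
$f$ by $-w$ and $-f$ gives $\eta'(r)\ge-K$.
\end{proof}

\section{Proof of Theorem \ref{limits}}\label{s:limits}

From now on $w$ is a standard Brownian motion. The letter $C$ denotes a finite
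constant that depends only on $h$, $c$ and $\alpha$, and may change at each
occurrence. For a real $T\ge1$ and an integer $n\ge1$, let $G(T,n)$ be the event
that
\begin{enumerate}
\item[(G1)] $|w(t)-w(s)|\le h/2$ for all $s,t\in[0,T]$ with $|t-s|\le1/n$;
\item[(G2)] $t_{i+1}-t_i\le n$ for all $i\ge0$ with $t_i\le T$.
\end{enumerate}
The following union bound is proved in Section \ref{s:tail}.

\begin{prop}\label{tail}
There is $\kappa>0$, depending only on $h$, such that
$P(G(T,n)\text{ fails})\le CTe^{-\kappa n}$ for all $T\ge 1$ and $n\ge1$.
\end{prop}

Suppose that $G(T,n)$ holds. Cut $[0,T]$ into $\lceil nT\rceil$ equal cells,
whose length lies between $1/(2n)$ and $1/n$, and let $f$ interpolate $w$
linearly on this grid. By (G1), each value $f(u)$ is a convex combination of two
numbers within $h/2$ of $w(u)$, so $f$ is admissible. Also by (G1), its slopes
are at most $hn$ in absolute value. Lemma \ref{slope} gives $|\eta_T'|\le hn$
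a.e. Since $|c(x)|\le C(1+|x|^\alpha)$, we conclude that
\begin{equation}\label{key}
\text{on } G(T,n),\qquad |c(\eta_T'(u))|\le Cn^\alpha
\quad\text{for a.e. } u\in[0,T].
\end{equation}

\medskip

{\bf Step 1: moments.} Fix $i\ge1$. On $G(in,n)$, condition (G2) gives
$t_i\le in$. Letting $n\to\infty$ in Proposition \ref{tail}, we see that $t_i$
is a.s.\ finite. Hence $N(T)\to\infty$, and all the $\psi_i$ with $i\ge2$ are
well defined by Theorem \ref{structure}.

On $G(5n,n)$ we have $\bt_5\le t_5\le5n$. So $\tau\le5n$, and by Theorem
\ref{structure} both $\psi_2$ and $\psi_3$ are restrictions of $\eta_{5n}$.
Therefore \eqref{key} and Proposition \ref{tail} give
$$
P\big(\tau+|\En|>Cn^{1+\alpha}\big)\le Cne^{-\kappa n}\qquad\text{for all }n\ge1 .
$$
This proves the first item.

\medskip

{\bf Step 2: reduction to an i.i.d.\ sum.} For $k\ge1$, let
$$
\tau_k=\bt_{2k+2}-\bt_{2k},\qquad
Z_k=\sum_{i=2k}^{2k+1}\int_{I_i}\big(c(\psi_i'(u))-\mu\big)\,du,\qquad
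S_k=Z_1+\dots+Z_k ,
$$
and let $S_0=0$. The minimization under \eqref{block} commutes with translations
in time and space. So $(\tau_k,Z_k)$ is a function of $(W_{2k},W_{2k+1})$, the
same function for every $k$. By \eqref{NP}, these pairs are i.i.d.\ copies of
$(\tau,\En-\mu\tau)$. In particular,
\begin{equation}\label{variance}
E(Z_1)=0,\qquad \Var(Z_1)=\Var(\En-\mu\tau)=\hat\sigma^2E(\tau).
\end{equation}

Write $N=N(T)$. Let $\nu=\nu(T)$ be $\lfloor(N-3)/2\rfloor$ if $N\ge5$, and $0$
otherwise. Define $R(T)$ by
\begin{equation}\label{decomposition}
\int_0^Tc(\eta_T'(u))\,du-\mu T=S_{\nu}+R(T).
\end{equation}
Suppose that $N\ge5$, so that $N-2\le2\nu+2\le N-1$. By Theorem \ref{structure},
$R(T)$ is the integral of $c(\eta_T')-\mu$ over the set
$$
[0,\bt_2]\cup[\bt_{2\nu+2},T]\ \subset\ [t_0,t_2]\cup[t_{N-3},t_{N+1}].
$$
This set is covered by six of the intervals $[t_i,t_{i+1}]\cap[0,T]$. On
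$G(T,n)$ each of them has length at most $n$, so \eqref{key} gives
$|R(T)|\le Cn^{1+\alpha}$.

Take $n(T)=\lceil3\kappa^{-1}\log\lceil T\rceil\,\rceil$. For integers $m\ge2$,
the event $G(m,n(m))$ fails with probability at most $Cm^{-2}$. By the
Borel--Cantelli lemma, almost surely $G(\lceil T\rceil,n(T))$ holds for all
large real $T$, and then so does $G(T,n(T))$. Consequently
\begin{equation}\label{remainder}
R(T)=O\big((\log T)^{1+\alpha}\big)\qquad\text{a.s.\ as }T\to\infty .
\end{equation}

\medskip

{\bf Step 3: the L.L.N.\ and the C.L.T.} By the strong law, $S_k/k\to0$ and
$\bt_{2k}/k\to E(\tau)>0$ a.s. Since $\nu\to\infty$ and
$\bt_{2\nu+2}\le T<\bt_{2\nu+6}$ for large $T$, it follows that
$$
\nu/T\to1/E(\tau)\quad\text{and}\quad S_\nu/T\to0\qquad\text{a.s.}
$$
Together with \eqref{decomposition} and \eqref{remainder}, this proves the
second item.

Let $m=\lfloor T/E(\tau)\rfloor$. By the classical C.L.T.\ and \eqref{variance},
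$S_m/\sqrt T$ converges in distribution to a centered normal variable with
variance $\hat\sigma^2$. For $\varepsilon,\delta>0$, Kolmogorov's maximal
inequality, applied on each side of $m$, gives
$$
P\big(|S_\nu-S_m|>\varepsilon\sqrt T\big)\le
P\big(|\nu-m|>\delta T\big)+\frac{2\delta\Var(Z_1)}{\varepsilon^2}.
$$
Letting $T\to\infty$ and then $\delta\to0$ shows that $(S_\nu-S_m)/\sqrt T\to0$
in probability. The third item now follows from \eqref{decomposition} and
\eqref{remainder}. \qed

\section{Proof of Proposition \ref{tail}}\label{s:tail}

Suppose that (G1) fails for some $s<t$, and let $k=\lfloor ns\rfloor\le nT$.
Both times belong to $[k/n,(k+2)/n]$, so $|w-w(k/n)|$ exceeds $h/4$ somewhere on
this interval. Using $P(\max_{[0,v]}|w|\ge a)\le2e^{-a^2/(2v)}$ and summing over
$k$, we get
$$
P\big(\text{(G1) fails}\big)\le2(nT+1)\,e^{-h^2n/64}.
$$

Suppose that (G2) fails for some $i$, and let $j=\lceil t_i\rceil\le T+1$. Then
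$[j,j+n-1]\subset[t_i,t_{i+1})$. By the definition of $t_{i+1}$, the $n-1$
increments $w(j+k)-w(j+k-1)$, $1\le k\le n-1$, are all smaller than $h$ if $i$
is even, and all larger than $-h$ if $i$ is odd. For a fixed integer $j$, each
of these two events has probability $q^{n-1}$, where $q=P(w(1)<h)<1$. Summing
over $j$, we get
$$
P\big(\text{(G2) fails}\big)\le2(T+2)\,q^{n-1}.
$$
The proposition follows for any positive $\kappa<\min(h^2/64,\,-\log q)$. \qed

\section{Appendix}

{\bf Measurability.} The energies considered above are measurable functions of
the underlying piece of path. To see this for $\eta_T$ or $\psi_i$, rescale the
time interval to $[0,1]$, keep the boundary values, and impose the tube
constraint only at the multiples of $2^{-m}$. The minimizer is then piecewise
linear, and depends continuously on finitely many values of the path. As $m$
grows, the derivatives of these minimizers are the elements of least norm in a
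decreasing sequence of closed convex subsets of $L^2$. They therefore converge
in $L^2$ to the element of least norm in the intersection, which is the
derivative of the true minimizer. Finally, the maps $g\mapsto\int_0^1c^\pm(g)$
are Borel on $L^2$, by a monotone class argument.

\medskip

{\bf Other convex energies.} The next fact is known, see \cite{G07} and the
Appendix of \cite{S18}. It was not used above. We include it because the
definition of the taut string in \cite{S18} rests on it, and it too follows from
Lemma \ref{comparison}.

\begin{prop}
Let $w$ be continuous and let $c:\R\to\R$ be convex. Then $\eta_T$ minimizes
$\int_0^Tc(\vp')$ among admissible functions $\vp$. If $c$ is strictly convex,
there is no other minimizer.
\end{prop}

\begin{proof}
The function $\eta=\eta_T$ is Lipschitz, by Lemma \ref{slope} applied to a fine
interpolation of $w$. Let $\vp$ be admissible, and let $(s,t)$ be a connected
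component of $\{\eta>\vp\}$. On $(s,t)$ we have $\eta>w-h/2$. So each point of
$(s,t)$ has a neighborhood in which all chords of $\eta$ lie above $w-h/2$, and
hence above $\eta$ by Lemma \ref{comparison}(a). Thus $\eta$ is convex on
$(s,t)$. Taking right derivatives, the function $p=c'_+(\eta'_+)$ is bounded and
non-decreasing there. Since $\vp=\eta$ at $s$ and $t$, convexity of $c$ and
integration by parts give
$$
\int_s^t\big(c(\vp')-c(\eta')\big)\ \ge\ \int_s^tp\,(\vp-\eta)'
\ =\ \int_{(s,t)}(\eta-\vp)\,dp\ \ge\ 0 .
$$
The components of $\{\eta<\vp\}$ are treated symmetrically, and $\vp'=\eta'$
a.e.\ on $\{\eta=\vp\}$. We may sum these contributions, because
$c(\vp')-c(\eta')$ is bounded below by an integrable function. This proves
minimality. If $c$ is strictly convex, the average of two distinct minimizers
would be admissible and have smaller energy.
\end{proof}

\end{document}
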